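\documentclass[11pt]{article}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newenvironment{discussion}{\par\noindent{\bf Discussion:}}{\par}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde{O}}

\title{Estimating Social Influence in Nearly Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The influence of a set of nodes in a network is the expected size of the cascade that it starts. Under the independent cascade model, influence can be approximately maximized in nearly linear time. Evaluating it has remained expensive: the known worst-case bounds for estimating the influence of every node to within a constant factor are at least quadratic.

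We show that the whole influence function can be sketched in nearly linear time. On any directed network with $n$ nodes and $m$ edges, $O((m+n)\eps^{-2}\log^4(n/\eps))$ steps suffice to estimate the influence of every node within a factor $1\pm\eps$, and to build a data structure that does the same for any given set $S$ in time $\tO(|S|\eps^{-2})$. The dependence on network size is optimal up to logarithmic factors. More generally, we estimate the probability $r$ that one node reaches another (two-terminal reliability) in time $\tO((m+n)\eps^{-2}\log(2/r))$. Direct simulation takes time $O(m\eps^{-2}/r)$, and the recent algorithm of Feng, Fu and Guo takes time $\tO(mn\eps^{-2})$. We use their sampling scheme, and prove that a number of samples per node that is polylogarithmic in $n/r$ is enough.
\end{abstract}

\section{Introduction}

An epidemic, a rumor or a new product spreads through a network at random. The basic measure of a set of starting nodes is its \emph{influence}, the expected number of nodes that are eventually reached. Two algorithmic problems come with this measure. One is to find a small set of large influence \cite{KKT}. The other is to compute the influence of a given set, which is what one needs in order to rank individuals, compare proposed campaigns, or assess the risk posed by an outbreak.

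The running time of the first problem is now well understood. Borgs, Brautbar, Chayes and Lucier \cite{BBCL} find a $(1-1/e-\eps)$-approximate set of $k$ seeds in time $O((m+n)k\eps^{-2}\log n)$, and the factor $k$ has recently been removed \cite{Seddighin,Zhang}. These algorithms are fast because they avoid the second problem. Their estimates have an additive error that scales with the optimum, and so say little about a set whose influence is far below it. For estimating the influence of all $n$ nodes with relative error, the known bounds are at least quadratic. We are not aware of a nearly linear bound even for a single node.

In this paper we show that the second problem can also be solved in nearly linear time, for all nodes at once and on arbitrary directed networks.

\paragraph{The Model: Independent Cascades}
The input is a directed graph $\calg$ with $n$ nodes and $m$ edges, with a probability $p_e$ on each edge. Each edge is \emph{live} independently with its probability, and the influence $\sigma(S)$ is the expected number of nodes reachable from $S$ along live edges \cite{KKT}. Computing $\sigma$ exactly is \#P-hard \cite{CWW}.

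What makes approximation slow is rare events. A node of influence $2$ may owe half of it to a cascade that covers the network with probability $1/n$, and it takes $\Omega(n)$ simulations to see one. The polling method of \cite{BBCL} picks a random node and searches backwards for the nodes that influence it. It too needs $\Omega(n)$ polls before it meets a node of constant influence, and each poll can cost $\Omega(m)$ if other nodes are highly influential.

\paragraph{Our Result: A Quasi-Linear Time Influence Oracle}
In time $O((m+n)\eps^{-2}\log^4(n/\eps))$ we build a data structure that, with high probability, estimates the influence of every node within a factor $1\pm\eps$. Given any set $S$ chosen independently of the construction, it returns a $(1\pm\eps)$-estimate of $\sigma(S)$ with high probability, in time $\tO(|S|\eps^{-2})$ (Theorem~\ref{thm.influence}). There is no assumption on degrees, edge probabilities or the length of cascades. Time $\Omega(m)$ is necessary even for one node.

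To see the approach, suppose that we poll at a rate that keeps doubling. Nodes of high influence are met early, and afterwards only waste time. So once a layer of nodes has been met about $T$ times each, we \emph{settle} it: we save the states of the searches as they arrive at these nodes, and never visit the nodes again. Later searches restart from the saved states. Each node is then visited $O(T)$ times. This is the sampling scheme that Feng, Fu and Guo \cite{FFG} introduced for network reliability, run on the transpose graph.

The question is how small $T$ can be. A few saved states stand in for a great many searches, and their errors pass to every node upstream. We bound the effect of one restarted search on the estimate for $S$ by the probability that $S$ reaches the layer $L$ being settled. Bounding this probability one node at a time loses a factor $|L|$, which leads to $T\approx n$ and quadratic time. We show that only a factor $O(\log|L|)$ needs to be lost. Influence values span $O(\log n)$ layers, so a polylogarithmic $T$ suffices. The argument applies to sets just as it does to single nodes, and this is what gives an oracle.

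\paragraph{Rare Events and Network Reliability}
Our method extends to events far rarer than $1/n$. Let $r$ be the probability that a node $s$ reaches a node $t$, the \emph{two-terminal reliability} of the network. We estimate $r$ within a factor $1\pm\eps$ in time
\[ \tO\big((m+n)\,\eps^{-2}\min\{n,\ \log(2/r)\}\big) \]
(Theorem~\ref{thm.reliability}). The term $n$ recovers the bound of \cite{FFG}, and the term $\log(2/r)$ is new. It improves exponentially on the dependence $1/r$ of direct simulation. The time is nearly linear whenever $r\ge 2^{-\mathrm{polylog}(n)}$. For example, this holds for every pair of nodes in a network of polylogarithmic diameter whose edge probabilities are at least $1/\mathrm{poly}(n)$. In the same nearly linear time we can estimate, for a given seed set, the probability of infection of every node for which it is at least $2^{-\mathrm{polylog}(n)}$.

\subsection{Related Work}

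Cohen's sketches \cite{Cohen} estimate the sizes of all reachability sets of a fixed graph in nearly linear time. Cohen et al.\ \cite{CDPW} extend them to an influence oracle for a given collection of live-edge graphs, and Spaeh et al.\ \cite{SHEN} maximize influence over such a collection in time nearly linear in its total size. To represent an independent cascade model with relative error, however, a sampled collection may need $\Omega(n)$ graphs, as the example above shows. Sadeh, Cohen and Kaplan \cite{SCK} bound the number of samples in terms of the number of diffusion steps and the largest influence of a node. Other sampling methods appear in \cite{LOS,NNPD}. Chen and Teng \cite{CT} use polling to estimate single-node influence, with relative error for the highest-ranked nodes.

Two-terminal reliability is one of Valiant's original \#P-complete problems \cite{Valiant}. Polynomial-time approximation schemes were first found for acyclic graphs \cite{ACJR,FG}, and then for all graphs by Feng, Fu and Guo. The revised version of their paper \cite{FFG} is the closest work to ours. It achieves time $\tO(mn\eps^{-2})$, more precisely $\tO(m+n(n+\sum_e p_e)\eps^{-2})$, and time $\tO(m+n^2\eps^{-2})$ on undirected graphs. The following ingredients of our algorithm appear there: restarting searches from saved states, choosing a layer by a trial run, postponing the nodes of that layer during a search, and tracking a martingale of ``predictions''. Restarting is also the basis of splitting methods in rare-event simulation \cite{RESTART}. Our contribution is the error analysis that replaces $n$ by the number of layers, up to a logarithm, and the extension to an oracle for sets.

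Our bound on the probability of reaching a layer is modeled on an inequality conjectured by Kozma and Nitzan \cite{KN} for undirected percolation: $\Pr[s\leftrightarrow t]\ge\Pr[s\leftrightarrow L]\cdot\min_{y\in L}\Pr[y\leftrightarrow t]$. That conjecture was recently proved; see \cite{BlancRenaudie,Gouere} for accounts, and \cite{AH} for an application to adaptive seeding. We need directed networks but can afford a logarithmic loss, and we give a short direct proof of such a version. It uses a classical moment bound going back to Khas'minskii \cite{Khas}.

\section{Model and Preliminaries}\label{sec.prelim}

\paragraph{The Independent Cascade Model}
Let $V$ be the node set of $\calg$, and let $g\sim\calg$ be the random graph of live edges. We write $C_g(S)$ for the set of nodes reachable from $S$ in $g$, including $S$ itself, so that $\sigma(S)=\E|C_g(S)|$. We assume that $p_e>0$ for all edges, and that loops have been removed and parallel edges merged. An undirected edge can be replaced by two independent opposite edges. This does not change the distribution of $C_g(S)$, because a search from $S$ needs to examine at most one of the two.

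\paragraph{Notation}
We write $S\to L$ for the event that $C_g(S)$ meets $L$, and we identify a node with the corresponding singleton. For $U\subseteq V$, we write $S\to_U x$ if $g$ contains a path from $S$ to $x$ all of whose nodes other than $x$ lie in $U$. This holds trivially if $x\in S$. The notation $\tO$ hides factors polylogarithmic in $n$ and $1/\eps$. We count arithmetic operations, logarithms and draws of uniform reals at unit cost.

\paragraph{The Estimation Problem}
All our results follow from one problem. We are given a \emph{target} node $t$ and a \emph{floor} $\theta\in[0,1]$. Put
\[ r(S)=\Pr[S\to t],\qquad R(S)=\max\{r(S),\theta\}. \]
The goal is to estimate $r(S)$ with error at most $\eps R(S)$. Nodes with no path to $t$ in $\calg$ can be deleted in linear time and ignored in queries. So we assume that $r(v)>0$ for all $v$, and that $m\ge n-1\ge1$. The event $x\to t$ does not depend on the edges entering $x$, and hence
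\begin{equation}\label{eq.edge}
r(v)\ge p_{e}\, r(x)\qquad\text{for every edge } e=(v,x).
\end{equation}

\paragraph{A Simulation Primitive}
We store backward searches in a rooted tree whose vertices we call \emph{records}. A record $\alpha$ has a label $x_\alpha\in V$ and a weight $w_\alpha\ge0$. Let $B_\alpha$ be the set of labels of $\alpha$ and its ancestors. We think of $\alpha$ as a search that has just arrived at $x_\alpha$ after visiting $B_\alpha$.

Given sets $L\subseteq U\subseteq V$ and a rate $N>0$, a \emph{search from $\alpha$} starts with $\beta=\alpha$ and an empty set $F$, and repeats the following steps.
\begin{enumerate}
\item Flip a fresh coin for each edge entering $x_\beta$. Add to $F$ the tails of the live ones that lie in $U\setminus B_\beta$.
\item If $F$ is empty, stop. Otherwise remove a node $v$ from $F$, choosing one outside $L$ if possible.
\item \emph{Visit} $v$: create a child of $\beta$ with label $v$, and let $\beta$ be this child. Its weight is $1/N$ if $v\in L$, and $0$ otherwise.
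\end{enumerate}
A search flips each edge at most once. Whatever $L$ is, it visits exactly the nodes $v\in U\setminus B_\alpha$ with $v\to_{U\setminus B_\alpha}x_\alpha$ in a fresh realization of $\calg$. The labels along any path from the root remain distinct.

\section{An Approximation Algorithm for Reachability Probabilities}\label{sec.main}

Algorithm~\ref{alg} maintains a tree of records and a set $U$ of \emph{unsettled} nodes. Between rounds, every record of positive weight has a settled label. We write $W(x)$ for the total weight of the records labeled $x$.

Each round has a threshold $\rho$, which is normally half the previous one. The quantity $\kappa$ lets the algorithm skip ranges of thresholds in which nothing would happen. A trial poll finds a layer $L$ of unsettled nodes that reach $t$ with probability about $\rho$. A second, independent poll creates weighted records for these nodes, which then become settled. When the threshold reaches the floor, all remaining nodes are settled together; we call such a round \emph{final}. The estimate for a set $S$ is
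\[ Z(S)=\sum\{w_\alpha:\ x_\alpha\in S,\text{ and no proper ancestor of $\alpha$ has its label in } S\}. \]

\begin{algorithm}[t]
\caption{Build Oracle}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Graph $\calg$, target $t$, floor $\theta$, sample parameter $T$.
\STATE Create a root record with label $t$ and weight $1$. Set $U\leftarrow V\setminus\{t\}$ and $\rho\leftarrow2$.
\WHILE{$U\neq\emptyset$}
\STATE $\kappa\leftarrow\sum p_e W(x)$, summed over edges $e=(v,x)$ with $v\in U$ and $x\notin U$
\STATE $\rho\leftarrow\max\{\theta,\min\{\rho/2,\kappa\}\}$; abort if $\rho=0$; $N\leftarrow T/\rho$
\IF{$\rho=\theta$}
\STATE $L\leftarrow U$
\ELSE
\STATE Run Poll$(N,\emptyset)$ as a trial, and discard the records that it creates.
\STATE $L\leftarrow$ the nodes visited by at least $T/2$ searches of the trial
\ENDIF
\IF{$L\ne\emptyset$}
\STATE Run Poll$(N,L)$, then set $U\leftarrow U\setminus L$.
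\ENDIF
\ENDWHILE
\RETURN the tree of records
\end{algorithmic}
\vspace{2mm}
\textbf{Poll$(N,L)$:}
\begin{algorithmic}[1]
\FOR{each record $\alpha$ of positive weight that exists when the poll begins}
\STATE Run $\mathrm{Poisson}(Nw_\alpha)$ independent searches from $\alpha$, with sets $L\subseteq U$ and rate $N$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Define
\[ \gamma(\ell)=3+2\lceil\log_2\ell\rceil,\qquad J=1+\lceil\log_2(1/\theta)\rceil,\qquad \Gamma=\min\{3n,\ J\gamma(n)\}, \]
with $J=\infty$ if $\theta=0$. The threshold of round $j$ is at most $\max\{\theta,2^{1-j}\}$, so there are at most $J$ rounds. The layers are disjoint and $\gamma(\ell)\le3\ell$. Therefore, in every execution,
\begin{equation}\label{eq.gamma}
\sum_{\text{nonempty layers }L}\gamma(|L|)\le\Gamma .
\end{equation}

\begin{theorem}\label{thm.main}
There is a constant $c$ for which the following holds. Let $\eps\in(0,\frac18]$, $\delta\in(0,\frac12]$ and $T=\lceil c\,\Gamma\eps^{-2}\ln(n/\delta)\rceil$, and fix any set $S$. With probability at least $1-\delta$:
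\begin{enumerate}
\item[(a)] Algorithm~\ref{alg} returns a tree of $O(nT)$ records in time $O(mT\log n)$;
\item[(b)] for every nonempty set $S'$, the value $Z(S')$ can be computed in time $O(|S'|\,T\log(2|S'|))$;
\item[(c)] $|Z(v)-r(v)|\le\eps R(v)$ for every node $v$, and $|Z(S)-r(S)|\le\eps R(S)$.
\end{enumerate}
\end{theorem}

The proof follows the value that $Z(S)$ would take if all remaining sampling were replaced by exact expectations. For a record $\alpha$, let
\[ \phi_U(\alpha,S)=\begin{cases}0&\text{if a proper ancestor of $\alpha$ has its label in $S$,}\\ \Pr[S\to_{U\setminus B_\alpha}x_\alpha]&\text{otherwise.}\end{cases} \]
The \emph{prediction} for $S$ at the start of a round, or at termination, is $\Phi(S)=\sum_\alpha w_\alpha\phi_U(\alpha,S)$.

\begin{observation}\label{obs}
Initially $\Phi(S)=r(S)$, and when $U=\emptyset$ we have $\Phi(S)=Z(S)$. For a settled node $x$ we have $\Phi(x)=W(x)$. For $v\in U$ we have $\Phi(v)\le\kappa$, and the number of searches of a poll that visit $v$ is Poisson with mean $N\Phi(v)$.
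\end{observation}
\begin{proof}
The first three claims are read off from the definition. For $v\in U$ and $w_\alpha>0$, the number $\phi_U(\alpha,v)$ is the probability that a search from $\alpha$ visits $v$, which gives the last claim. Such a visit requires a live edge from $U$ into $x_\alpha$, which gives $\Phi(v)\le\kappa$.
\end{proof}

It remains to show that predictions move very little. We first bound the probability that $S$ reaches a layer (Lemma~\ref{lem.layer}). We then show that this probability controls the effect of one search (Lemma~\ref{lem.search}), and deduce concentration (Lemma~\ref{lem.conc}). Finally we check that the trial polls choose the right layers (Lemma~\ref{lem.rounds}).

For a single node $y$, Harris's inequality gives $\Pr[S\to y]\le r(S)/r(y)$. It is not obvious that a similar bound holds for a whole layer, because the node of $L$ that $S$ happens to reach may be one whose routes to $t$ have just been seen to fail. The next proof shows that $S$ can rarely use up the routes of any node without having had a good chance to reach $t$ itself.

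\begin{lemma}\label{lem.layer}
Let $L$ be a nonempty set with $r(y)\ge\rho>0$ for all $y\in L$. Then for every set $S$,
\[ \Pr[S\to L]\le\gamma(|L|)\cdot r(S)/\rho . \]
\end{lemma}
\begin{proof}
Explore $g$ forwards from $S$, one node at a time. Start with $D_0=\emptyset$, and let $\calf_i$ be generated by $D_i$ and the states of all edges whose tail is in $D_i$. Call a node \emph{reached} if it lies in $S$ or is the head of a live edge with tail in $D_i$. Obtain $D_{i+1}$ by adding to $D_i$ the first reached node outside $D_i$, in a fixed order, if there is one. Thus $D_{i+1}$ is determined by $\calf_i$, and $D_n=C_g(S)$. The process $M_i=\Pr[S\to t\mid\calf_i]$ is a nonnegative martingale with $M_0=r(S)$.

Fix $y\in L$. For a fixed set $D$, let $d(D)$ be the probability that $g$ has a path from $y$ to $t$ with no node in $D$. Let $E_i$ be the event that $g$ has such a path for $D=D_i$. The edges whose tails are outside $D_i$ are unexamined, so $\Pr[E_i\mid\calf_i]=d(D_i)$. The numbers $\Delta_i=d(D_i)-d(D_{i+1})$, for $0\le i<n$, are nonnegative and $\calf_i$-measurable. On $E_i\setminus E_n$, a live path from $y$ to $t$ meets $C_g(S)$, and so $S\to t$. Hence
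\begin{equation}\label{eq.drop}
\E\Big[\sum_{j\ge i}\Delta_j\ \Big|\ \calf_i\Big]=\Pr[E_i\setminus E_n\mid\calf_i]\le M_i .
\end{equation}
Also, if $S\to y$ then $d(D_n)=0$, so that $\sum_j\Delta_j=r(y)\ge\rho$.

Put $k=1+\lceil\log_2|L|\rceil$ and $b=\rho/(2k)$. Let $\xi_i=\Delta_i$ if $M_0,\dots,M_i\le b$, and $\xi_i=0$ otherwise, and let $X_y=\sum_i\xi_i$. By \eqref{eq.drop}, we have $\E X_y\le r(S)$ and $\E[\sum_{j\ge i}\xi_j\mid\calf_i]\le b$ for all $i$. Lemma~\ref{lem.moment}, Markov's inequality and $k!\le k^{k-1}$ give
\[ \Pr[X_y\ge\rho]\le\frac{k!\,b^{k-1}r(S)}{\rho^k}\le 2^{-(k-1)}\,\frac{r(S)}{\rho}\le\frac{r(S)}{|L|\rho}. \]
If $S\to L$, then either $\max_iM_i>b$ or $X_y\ge\rho$ for some $y\in L$. The first event has probability at most $r(S)/b=2k\,r(S)/\rho$, by the maximal inequality for nonnegative martingales. The total is at most $(2k+1)\,r(S)/\rho$, as required.
\end{proof}

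We next consider one search. The rule that nodes outside $L$ go first is used here: whenever a weighted record is created, everything still waiting lies in $L$.

\begin{lemma}\label{lem.search}
Fix $L\subseteq U$, a set $S$, and a record $\alpha$ with $x_\alpha\notin U$. Put $U'=U\setminus L$ and $b=\Pr[S\to L]$. Run one search from $\alpha$, and let $X$ be the sum of $\phi_{U'}(\beta,S)$ over the records $\beta$ that it creates with labels in $L$. Then
\[ \E X=\phi_U(\alpha,S)-\phi_{U'}(\alpha,S),\qquad\text{and}\qquad \E X^k\le k!\,b^{k-1}\,\E X\quad\text{for all }k\ge2. \]
\end{lemma}
\begin{proof}
If $S$ meets $B_\alpha$, then $X=0$ and $\phi_U(\alpha,S)=\phi_{U'}(\alpha,S)$. So assume that it does not. Then $\phi_U(\alpha,S)$ is the probability that the search visits a node of $S$.

Let $\beta_1,\beta_2,\dots$ be the records created with labels in $L$, and cut the search into segments. Segment $0$ precedes the creation of $\beta_1$, and segment $i\ge1$ begins with the creation of $\beta_i$. Let $E_i$ be the event that the first visit to $S$ falls in segment $i$. Segment $0$ visits exactly the nodes $v\in U'\setminus B_\alpha$ with $v\to_{U'\setminus B_\alpha}x_\alpha$, so $\Pr[E_0]=\phi_{U'}(\alpha,S)$.

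For $i\ge1$, let $\calf_i$ be the history of the search up to the creation of $\beta_i$, and let $\xi_i=\phi_{U'}(\beta_i,S)$. If there is no $\beta_i$, let $\calf_i$ be the whole history and $\xi_i=0$. When $\beta_i$ is created, we have $F\subseteq L$. Moreover, the search has not flipped any edge entering $x_{\beta_i}$ or entering a node outside $B_{\beta_i}$. The rest of segment $i$ therefore visits exactly the nodes $v\in U'\setminus B_{\beta_i}$ with $v\to_{U'\setminus B_{\beta_i}}x_{\beta_i}$, according to fresh coins. It follows that $\Pr[E_i\mid\calf_i]=\xi_i$. The events $E_i$ are disjoint, so
\[ \phi_U(\alpha,S)=\sum_{i\ge0}\Pr[E_i]=\phi_{U'}(\alpha,S)+\E X . \]

For the moments, note that $\E[\sum_{j\ge i}\xi_j\mid\calf_i]=\Pr[\bigcup_{j\ge i}E_j\mid\calf_i]$. Consider the set $F\cup\{x_{\beta_i}\}\subseteq L$ at the moment $\beta_i$ is created. Every node visited from that moment on has a path to this set, possibly of length zero, made of live edges that are flipped later. These flips can be completed to a realization of $\calg$ independent of $\calf_i$, and on $\bigcup_{j\ge i}E_j$ this realization satisfies $S\to L$. So the conditional probability is at most $b$, and Lemma~\ref{lem.moment} applies.
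\end{proof}

Call a round \emph{sound} if it is final, or if every $y$ in its layer has $r(y)\ge\rho/8$. Let $\Phi_j(S)$ be the prediction after $j$ rounds.

\begin{lemma}\label{lem.conc}
Fix a nonempty set $S$. The probability that, for some $j$, the first $j$ rounds are sound and $|\Phi_j(S)-r(S)|>\eps R(S)$ is at most $2\exp(-\eps^2T/(128\Gamma))$.
\end{lemma}
\begin{proof}
Write $R=R(S)$ and $\Phi_j=\Phi_j(S)$. A round with an empty layer does not change the prediction. Consider a sound round $j$ with $L\neq\emptyset$, and condition on everything up to the choice of $L$. Let $b=\Pr[S\to L]$. We have
\begin{equation}\label{eq.step}
b/N\le 8\gamma(|L|)\,R/T .
\end{equation}
In a final round this holds because $b\le1$ and $N=T/\theta$. In any other sound round it follows from Lemma~\ref{lem.layer}.

Let $X_\alpha$ denote the variable of Lemma~\ref{lem.search} for a search from $\alpha$. Replacing $U$ by $U\setminus L$ lowers the contribution of the old records to the prediction by $\sum_\alpha w_\alpha\E X_\alpha$, which is at most $\Phi_{j-1}$. Each search adds $1/N$ times an independent copy of its $X_\alpha$. So $\Phi_j-\Phi_{j-1}$ is a centered compound Poisson sum. For $|\lambda|b/N\le\frac12$, Lemma~\ref{lem.search} gives
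\begin{align*}
\ln\E\, e^{\lambda(\Phi_j-\Phi_{j-1})}
&=\sum_\alpha Nw_\alpha\,\E\big[e^{\lambda X_\alpha/N}-1-\lambda X_\alpha/N\big]\\
&\le\sum_\alpha Nw_\alpha\,\E X_\alpha\sum_{k\ge2}\Big(\frac{|\lambda|}{N}\Big)^kb^{k-1}
\ \le\ 2\lambda^2\,\frac bN\,\Phi_{j-1}.
\end{align*}
Take $\lambda=\pm\eps T/(64\Gamma R)$. Then $|\lambda|b/N\le\frac12$ by \eqref{eq.gamma} and \eqref{eq.step}.

Now stop the process as soon as $|\Phi_j-r(S)|>\eps R$, or as soon as the layer of an unsound round is chosen. Until then $\Phi_{j-1}\le2R$, and the last bound is at most $32\lambda^2R^2\gamma(|L|)/T$. Let $\Gamma_j$ be the sum of $\gamma(|L|)$ over the nonempty layers of the first $j$ rounds. The stopped version of
\[ \exp\big(\lambda(\Phi_j-r(S))-32\lambda^2R^2\,\Gamma_j/T\big) \]
is then a nonnegative supermartingale that starts at $1$. By \eqref{eq.gamma}, a deviation larger than $\eps R$ raises it, for one of the two signs of $\lambda$, to at least
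\[ \exp\big(|\lambda|\eps R-32\lambda^2R^2\Gamma/T\big)=\exp\big(\eps^2T/(128\Gamma)\big). \]
The maximal inequality completes the proof.
\end{proof}

Let $K=\min\{J,\ n(3+\lceil\log_2m\rceil)\}$, and let $\cale$ be the event that both of the following hold.
\begin{enumerate}
\item[(i)] The deviation described in Lemma~\ref{lem.conc} occurs for no singleton.
\item[(ii)] Each trial poll in the first $K$ rounds selects every $v\in U$ with $\Phi(v)\ge\rho$, and no $v$ with $\Phi(v)\le\rho/4$.
\end{enumerate}
In (ii), the number of visits to $v$ is Poisson with mean at least $T$ in the first case and at most $T/4$ in the second. So by Lemmas~\ref{lem.conc} and~\ref{lem.poisson},
\begin{equation}\label{eq.good}
\Pr[\text{not }\cale]\le2n\,e^{-\eps^2T/(128\Gamma)}+nK\,e^{-T/12}.
\end{equation}

\begin{lemma}\label{lem.rounds}
On $\cale$, the algorithm finishes within $K$ rounds without aborting, and all rounds are sound. In every round, each $v\in U$ and each edge $e=(v,x)$ with $x\notin U$ satisfy
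\[ R(v)\le3\rho,\qquad \Phi(v)\le\tfrac98R(v),\qquad p_eW(x)\le2r(v). \]
\end{lemma}
\begin{proof}
We use induction over the first $K$ rounds. If all earlier rounds were sound, then (i) and $\eps\le\frac18$ give
\begin{equation}\label{eq.accurate}
|\Phi(v)-r(v)|\le R(v)/8\qquad\text{for all }v
\end{equation}
at the start of the current round. In particular $\Phi(v)\le\frac98R(v)$. If $\theta=0$, then $\kappa\ge\Phi(v)>0$ for $v\in U$, so the algorithm does not abort.

Suppose that the round is not final and $r(y)<\rho/8$. Then $R(y)\le\rho$, so $\Phi(y)\le\rho/4$ by \eqref{eq.accurate}, and $y$ is not selected by (ii). Hence the round is sound.

By \eqref{eq.accurate}, any number $\rho'\ge\max\{\theta,\Phi(v)\}$ satisfies $R(v)\le\frac87\rho'$. Let $v\in U$. If $\rho\ge\kappa$, we apply this with $\rho'=\rho$. Otherwise $\rho$ is at least half the previous threshold. In the first round this means $\rho\ge1\ge R(v)$. In a later round, $v$ was not selected by the previous trial, so its prediction was then below the previous threshold, and $R(v)\le\frac87\cdot2\rho$. In all cases $R(v)\le3\rho$.

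A settled node $x$ is either $t$ or was settled in a sound round that was not final. So $r(x)\ge\theta/8$, and $W(x)=\Phi(x)\le2r(x)$ by \eqref{eq.accurate}. With \eqref{eq.edge} this gives $p_eW(x)\le2r(v)$.

Finally we count rounds. Let $r^*=\max_{v\in U}r(v)$. We have just shown that $\kappa\le2mr^*$. So the $i$th consecutive round with the same set $U$ has $\rho\le\max\{\theta,2^{2-i}mr^*\}$. For $i=3+\lceil\log_2m\rceil$, the round is therefore final or has $\theta<\rho\le r^*/2$. In the latter case a node attaining $r^*$ has $\Phi(v)\ge\frac78r^*\ge\rho$, and is selected. Thus $U$ shrinks at least once in every $3+\lceil\log_2m\rceil$ rounds. Since there are also at most $J$ rounds, the algorithm finishes within $K$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
On $\cale$ all rounds are sound, and the last prediction equals $Z$. So part (c) follows from (i) and from Lemma~\ref{lem.conc} applied to $S$. (If $S=\emptyset$, then $Z(S)=r(S)=0$.)

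We next count the work charged to a node $v$, on the event $\cale$. Consider the rounds in which $v\in U$. Their thresholds are all at least $R(v)/3$. Each of them, except possibly in a final round, is at most half the preceding one. So their rates $N$ sum to at most $9T/R(v)$. There are at most two polls per round.

In each poll the number of visits to $v$ is conditionally Poisson with mean $N\Phi(v)$. By Lemma~\ref{lem.rounds}, these means sum to at most $21T$. Similarly, consider an edge $e=(v,x)$ and a poll in which $v\in U$ and $x\notin U$. The number of searches that start at a record labeled $x$ and find $e$ live is conditionally Poisson with mean $Np_eW(x)$. These means sum to at most $36T$. By Lemma~\ref{lem.poisson}, the probability that $\cale$ holds and one of these $n+m$ totals exceeds $72T$ is at most $(n+m)e^{-12T}$. Together with \eqref{eq.good} and the error probability for $S$, this is at most $\delta$ when $c$ is large enough. From now on assume that none of these failures occurs. Then each node labels $O(T)$ records.

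To implement a poll, we must skip the searches that end at once. For each settled $x$, list the edges entering $x$ from $U$, and let $q_x$ be the probability that at least one of them is live. Only searches in which this happens can create a record. Their number is Poisson with mean $NW(x)q_x$, and it can be drawn in time proportional to one plus its value, by adding exponential variables. All records of positive weight labeled $x$ have the same weight, so each such search starts from a uniformly random one of them.

We store the partial products of the numbers $1-p_e$ over the list in a balanced binary tree. The first live edge, conditioned on there being one, and each subsequent live edge can then be drawn in time $O(\log n)$ by inverting their distribution functions. Building these trees and computing $\kappa$ takes time $O(m)$ per round. There are $O(mT)$ live edges drawn in this way in total.

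We keep each set $B_\alpha$ in a persistent balanced search tree, which supports membership tests and the creation of a child's set in time $O(\log n)$. The set $F$ is kept as two search trees, one for nodes in $L$ and one for the others. A visit to $v$ then costs $O((1+\mathrm{indeg}(v))\log n)$. The total time is $O(Km+mT\log n)$. Since $K=O(\Gamma\log n)$, this proves (a).

For (b), traverse the final tree once, and assign to each record the interval of preorder numbers of its subtree. For each node, list its records in preorder. Given $S'$, merge the $|S'|$ lists with a heap. Scan the result, adding the weight of a record unless it lies in the interval of the last record that was added. This computes $Z(S')$ in the stated time.
\end{proof}

\section{Influence Estimation and Network Reliability}\label{sec.apps}

Influence is a reachability probability in a slightly larger graph, and this probability is never very small.

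\begin{theorem}\label{thm.influence}
Let $\eps,\delta\in(0,\frac12]$ and $T_0=\eps^{-2}\log n\,\log(n/\eps)\log(n/\delta)$. For any network $\calg$, one can build in time $O((m+n)T_0\log n)$ a data structure of size $O(nT_0)$ that answers a query $S\ne\emptyset$ in time $O(|S|\,T_0\log(2|S|))$. For each fixed $S$, with probability at least $1-\delta$, the answers for $S$ and for all $n$ single nodes are within a factor $1\pm\eps$ of their influence.
\end{theorem}
\begin{proof}
Add a target $t$, and an edge of probability $\eta=\eps/(4n)$ from every node to $t$. For a nonempty set $S$ of original nodes, $r(S)=\E[1-(1-\eta)^{|C_g(S)|}]$, where $g$ is a realization of the original graph. Hence
\[ r(S)\ge\eta\qquad\text{and}\qquad(1-\eps/4)\,\eta\,\sigma(S)\le r(S)\le\eta\,\sigma(S). \]
Apply Theorem~\ref{thm.main} with floor $\theta=\eta$ and accuracy $\eps/4$, and answer $Z(S)/\eta$. Here $R(S)=r(S)$ and $\Gamma=O(\log n\log(n/\eps))$. If the construction exceeds its bounds on time or on records per node, we stop it and count this as a failure.
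\end{proof}

The same construction estimates infection probabilities. Given a seed set $S$, take the transpose of $\calg$, and add a target with an edge of probability $1$ from each node of $S$. Then $r(v)$ is the probability that the cascade from $S$ reaches $v$ in $\calg$. Theorem~\ref{thm.main} estimates all of these probabilities with error $\eps\max\{r(v),\theta\}$, in time $\tO((m+n)\eps^{-2}\log(2/\theta))$.

\subsection{Dynamic Runtime}

When only one probability is wanted, the floor need not be known in advance.

\begin{theorem}\label{thm.reliability}
Let $\eps\in(0,\frac18]$ and $\delta\in(0,\frac12]$. Let $s$ and $t$ be nodes of a directed or undirected network, with $r=\Pr[s\to t]$. There is an algorithm that, with probability at least $1-\delta$, returns an estimate of $r$ within a factor $1\pm\eps$ in time
\[ O\big((m+n)\,\eps^{-2}\min\{n,\log(2/r)\}\,\log^2n\,\log(n/\delta)\big). \]
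\end{theorem}
\begin{proof}
The case $r=0$ is detected in linear time. Otherwise, for $i=0,1,\dots,\lceil\log_2n\rceil$, run Algorithm~\ref{alg} with failure probability $\delta/(2+\log_2n)$. Use the floor $\theta=2^{-2^i}$, except in the last run, where $\theta=0$. Return $Z(s)$ from the first run in which $Z(s)\ge2\theta$.

Suppose that all runs succeed. If $r<\theta$ then $Z(s)<2\theta$. So the run that returns has $r\ge\theta$, and its error is at most $\eps r$. Conversely, a run with $\theta\le r/4$ does return. Hence the last run performed has $2^i=O(\min\{n,\log(2/r)\})$. Run $i$ has $\Gamma=O(2^i\log n)$, so the running times are bounded by a geometric series with the stated sum.
\end{proof}

\subsection{A Lower Bound}

Two simple arguments show how close these bounds are to optimal. The second concerns algorithms that know the graph, but learn about the edge probabilities only by flipping the edges' coins.

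\begin{theorem}\label{thm.lower}
Consider randomized algorithms that are correct with probability at least $2/3$.
\begin{enumerate}
\item[(a)] For $2n\le m\le n^2/20$, estimating the influence of one given node within a factor $2$ requires reading $\Omega(m)$ edge probabilities.
\item[(b)] For $\eps\le\frac18$, estimating within a factor $1\pm\eps$ the reliability $r$ of a path with $m$ edges, with probabilities in $[\frac14,\frac34]$, requires $\Omega(m^2\eps^{-2})=\Omega(m\eps^{-2}\log(2/r))$ coin flips.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), take two directed cycles of probability-$1$ edges, on $\lfloor n/10\rfloor$ nodes and on the remaining nodes. Let $s$ lie on the smaller cycle. Add $m-n$ edges of probability $n^{-3}$ from the smaller cycle to the larger. Then $\sigma(s)\le n/10+1$. Raising the probability of one added edge to $1$ makes $\sigma(s)=n$. If this edge is chosen uniformly, an algorithm that reads at most $(m-n)/4$ probabilities notices the change with probability at most $1/4$. So it cannot be correct on both inputs.

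For (b), give all edges probability $\frac12$, or give all edges probability $\frac12(1+4\eps/m)$. The two reliabilities differ by a factor of at least $1+4\eps>\frac{1+\eps}{1-\eps}$, so the algorithm must tell the two inputs apart. Each flip contributes $O(\eps^2/m^2)$ to the relative entropy between the two transcripts. The claim follows from Pinsker's inequality.
\end{proof}

\medskip
\begin{discussion}
Part (a) shows that Theorem~\ref{thm.influence} is optimal in the size of the network, up to logarithmic factors. Part (b) does not rule out a faster algorithm that computes with the probabilities themselves, and when $r=2^{-\Omega(n)}$ we do not improve on \cite{FFG}. Our guarantee holds for each query chosen independently of the data structure, and $Z$ need not be submodular. We leave open whether influence can be maximized in nearly linear time when the seeds must come from a prescribed subset of the nodes. For a single seed, Theorem~\ref{thm.influence} does this.
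\end{discussion}

\appendix
\section{Concentration Bounds}

Both bounds below are standard. The first is the discrete form of Khas'minskii's lemma \cite{Khas}.

\begin{lemma}\label{lem.moment}
Let $(\xi_i)$ be a finite sequence of nonnegative random variables adapted to a filtration $(\calf_i)$, with $\E[\sum_{j\ge i}\xi_j\mid\calf_i]\le b$ for all $i$. Then $X=\sum_i\xi_i$ satisfies $\E X^k\le k!\,b^{k-1}\,\E X$ for every integer $k\ge1$.
\end{lemma}
\begin{proof}
We have $X^k\le k!\sum_{i_1\le\dots\le i_k}\xi_{i_1}\cdots\xi_{i_k}$. Take expectations. Conditioning on $\calf_{i_{k-1}}$ bounds the sum over $i_k$ by $b$. Repeat this $k-1$ times.
\end{proof}

\begin{lemma}\label{lem.poisson}
Suppose that, conditionally on the past, each of $Y_1,Y_2,\dots$ is Poisson with a mean $\mu_i$ determined by the past. Then for every $\mu>0$,
\[ \Pr\Big[\sum_iY_i\ge2\mu\ \text{ and }\ \sum_i\mu_i\le\mu\Big]\le e^{-\mu/3}. \]
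Also, a Poisson variable with mean at least $\mu$ is smaller than $\mu/2$ with probability at most $e^{-\mu/8}$.
\end{lemma}
\begin{proof}
The process $\prod_{i\le j}2^{Y_i}e^{-\mu_i}$ is a nonnegative martingale with mean $1$. On the event in question it reaches $(4/e)^\mu\ge e^{\mu/3}$, so the first claim follows from the maximal inequality. For the second, $\E\,2^{-Y}\le e^{-\mu/2}$, and Markov's inequality gives the bound $(2/e)^{\mu/2}\le e^{-\mu/8}$.
\end{proof}

\end{document}
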